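\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\dTV}{\operatorname{d}_{\rm TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\gam}{\boldsymbol{\gamma}}
\newcommand{\law}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gt}{\widetilde G}

\title{The optimal length of Edgeworth expansions on sums of Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a normalized element of the sum of the first $d$ Wiener chaoses. Let $\Delta$ be its Malliavin--Stein discrepancy, and let $\Lambda$ be the sum of the variances of the carr\'es du champ of its chaotic components. Mansanarez proved that the Edgeworth approximation of order $2dm$ has total variation error $O(\Lambda^{m/2}\Delta)$. For every $m\geq2$, we show that the smallest order with this property is exactly $(d+1)m$, and that at order $2dm$ the error is in fact $O(\Delta^{m+1})$. More precisely, order $(4d/3+1)(m+1)-3$ suffices for the latter bound, which was known at order $4d(d-1)m$. In a single chaos, we lower the order $4m-1$ of Mansanarez, Poly and Swan to $3m$.
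\end{abstract}

\maketitle

\section{Introduction}

An Edgeworth expansion corrects the Gaussian law so that it matches finitely many moments of a given random variable. This paper studies how many moments must be matched to reach a prescribed accuracy, when the variable is a polynomial functional of a Gaussian field.

Fix $d\geq2$. Throughout, $F=\sum_{p=1}^dF_p$, where $F_p$ lies in the $p$-th Wiener chaos $\WW_p$, and $\E[F^2]=1$. We call such an $F$ a normalized element of $\WW_{\leq d}$. Its law is $\law_F$, and its Edgeworth approximation of order $M$ is the signed measure
\[
\gam_{F,M}({\rm d}x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}\Bigl(1+\sum_{k=3}^M\frac{\E[H_k(F)]}{k!}H_k(x)\Bigr){\rm d}x,
\]
where the $H_k$ are the Hermite polynomials. With $L$ the Ornstein--Uhlenbeck generator and $\Gamma$ its carr\'e du champ, set
\[
\Delta=\bigl(\Var\Gamma(F,L^{-1}F)\bigr)^{1/2},\qquad
\Lambda=\sum_{1\leq p\leq q\leq d}\Var\Gamma(F_p,F_q).
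\]
One always has $\Delta\leq C_d\Lambda^{1/2}$, and cancellations between chaoses can make $\Delta$ much smaller. Mansanarez \cite[Theorem 1.1 and Corollary 1.4]{M} proved that
\begin{equation}\label{old}
\dTV(\law_F,\gam_{F,2dm})\leq C_{d,m}\Lambda^{m/2}\Delta,\qquad
\dTV(\law_F,\gam_{F,4d(d-1)m})\leq C_{d,m}\Delta^{m+1}.
\end{equation}
We ask how far the order $2dm$ in the first bound can be lowered, and whether $\Lambda$ is needed at that order.

\subsection{Normal approximation and its corrections on the Wiener space}

The Fourth Moment Theorem of Nualart and Peccati \cite{NuP} was made quantitative by Nourdin and Peccati, who bounded the distance from $\law_F$ to the Gaussian law by a multiple of $\Delta$; see \cite{NP}. In a single chaos, the exact rate was found in \cite{BBNP,NP15} by analyzing the first correction. Expansions of arbitrary order in total variation are due to Mansanarez, Poly and Swan \cite{MPS}, who obtain the error $O(\Lambda^{(m+1)/2})$ at order $4m-1$ for $F\in\WW_d$. Their spectral method is the one extended in \cite{M}. To our knowledge, these are the best previous results.

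We use a different method, which draws on several earlier ideas. Iterating Stein's equation to produce expansions goes back to Barbour \cite{Bar}; versions on the Wiener space appear in \cite{BBNP,NP15,Pri}. Schulte and Th\"ale \cite{ST} used matchings in multigraphs to bound cumulants in a fixed chaos. Bounding a graph sum by writing it as a composition of operators is the method of Mingo and Speicher \cite{MS}. Finally, the pointwise inequality \eqref{bochner} below is taken from \cite{M}.

\subsection{Main results}

In the following statements, $m\geq1$ is an integer, $F$ is any normalized element of $\WW_{\leq d}$, and $C$ depends only on $d$, $m$ and $M$.

\begin{theorem}\label{thm1}
If $M\geq\max\{(d+1)m,\,2d-1\}$, then
\begin{equation}\label{main1}
\dTV(\law_F,\gam_{F,M})\leq C\,\Lambda^{m/2}\Delta .
\end{equation}
In particular, one can take $M=(d+1)m$ for every $m\geq2$.
\end{theorem}

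\begin{theorem}\label{thm2}
If $M\geq(\frac{4d}3+1)(m+1)-3$, then
\begin{equation}\label{main2}
\dTV(\law_F,\gam_{F,M})\leq C\,\Delta^{m+1}.
\end{equation}
In particular, one can take $M=2dm$ for every $m\geq2$.
\end{theorem}

\begin{theorem}\label{thm3}
If $M\geq(d+1)m$, or if $F\in\WW_d$ and $M\geq3m$, then
\begin{equation}\label{main3}
\dTV(\law_F,\gam_{F,M})\leq C\,\Lambda^{(m+1)/2}.
\end{equation}
\end{theorem}

The next result shows that the order $(d+1)m$ is optimal. It also shows that, for $d\geq3$, the quantity $\Lambda$ cannot be replaced by $\Delta^2$ at that order.

\begin{proposition}\label{optimal}
No constant $C$ independent of $F$ exists in the following cases:
\begin{enumerate}
\item[(i)] in \eqref{main1} or \eqref{main3}, if $M<(d+1)m$;
\item[(ii)] in \eqref{main3} restricted to $\WW_d$, if $d$ is even and $M<3m$;
\item[(iii)] in \eqref{main2}, if $M<(d+1)m+d-2$.
\end{enumerate}
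\end{proposition}

Along the way, we double the exponent in the comparison $\Lambda\leq C_d\Delta^{1/(d-1)}$ of \cite[Proposition 1.3]{M}.

\begin{proposition}\label{comparison}
One has $\Lambda\leq C_d\,\Delta^{2/(d-1)}$.
\end{proposition}

\begin{remark}
Two thresholds are left undetermined when $d\geq3$. For \eqref{main1} with $m=1$, the smallest order lies between $d+1$ and $2d-1$. For \eqref{main2}, our upper and lower bounds differ by a factor less than $4/3$ as $m\to\infty$.
\end{remark}

\subsection{Structure of the paper}

Section \ref{s2} collects notation and standard tools. Section \ref{s3} reduces the three theorems to estimates on iterated derivatives of $\Gamma(F,-L^{-1}F)$. Section \ref{s4} bounds the kernels of $F$ in terms of $\Delta$ and proves Proposition \ref{comparison}. The estimates needed for Theorems \ref{thm1} and \ref{thm3} are proved in Section \ref{s5}, and the one needed for Theorem \ref{thm2} in Section \ref{s6}. Section \ref{s7} proves Proposition \ref{optimal}.

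\section{Preliminaries}\label{s2}

\subsection{Notations}

The constants implicit in $\lesssim$ and $\asymp$ depend only on $d$ and on integer parameters such as $m,M,n$. They never depend on $F$ or on the dimension of the underlying Hilbert space $\HH$.

The indices of a tensor are called its \emph{legs}, and $\|f\|$ is its Euclidean norm. If $f$ is symmetric of order $p=p_1+\dots+p_s$, with all $p_i\geq1$, we set
\[
\|f\|_{p_1,\dots,p_s}=\sup\bigl\{\langle f,h_1\otimes\dots\otimes h_s\rangle:\ h_i\in\HH^{\otimes p_i},\ \|h_i\|\leq1\bigr\}.
\]
Splitting the legs of a tensor into two nonempty sets turns it into an operator. The norm of this operator is called a \emph{flattening norm}.

\subsection{Analysis on the Wiener space}

We refer to \cite{NP} for the facts recalled here. We write $\nabla$ for the Malliavin derivative, so that $\Gamma(A,B)=\langle\nabla A,\nabla B\rangle$. A polynomial $A$ has kernels $A_{[p]}=\E[\nabla^pA]$, and $A=\sum_pI_p(A_{[p]})/p!$. The multiple integrals satisfy $\E[A\,I_p(h)]=\langle A_{[p]},h\rangle$ and
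\begin{equation}\label{product}
\Gamma(I_p(f),I_q(f'))=\sum_{r=1}^{p\wedge q}r\,r!\binom pr\binom qr I_{p+q-2r}(f\widetilde\otimes_rf').
\end{equation}
On Hilbert-valued polynomials of bounded degree, $\nabla$ is bounded in $L^2$, and all $L^r$ norms with $2\leq r<\infty$ are equivalent. We use this hypercontractivity freely. We set
\[
G=-L^{-1}F,\qquad TA=\Gamma(G,A),\qquad W=TF-1,\qquad g_p=G_{[p]},\qquad w_p=W_{[p]},\qquad \eps=\Lambda^{1/2}.
\]
Then $W$ is centered, its degree is at most $2d-2$, and $\|W\|_2=\Delta\lesssim\eps\lesssim1$. Also $\|g_p\|\lesssim1$.

Write $a=g_1$ and $\Gt=G-I_1(a)$, and let $\partial_a$ be the derivative in the direction $a$. Since $\partial_aL=(L-1)\partial_a$, expanding $\Gamma(-LG,G)$ gives
\begin{equation}\label{equation}
(2-L)\partial_a\Gt+\Gamma(-L\Gt,\Gt)=W+1-\|a\|^2.
\end{equation}

\subsection{Contractions and networks}

A contraction $f\otimes_rf'$ is \emph{proper} if $r\geq1$ and the result is not a scalar.

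\begin{lemma}\label{contr}
One has $\eps\asymp\max\|g_p\otimes_rg_q\|$, the maximum being over proper contractions. Every flattening norm of $g_p$ is $\lesssim\eps^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{product}, $\eps$ is comparable to the same maximum for symmetrized contractions. If $r=p<q$, the contraction is already symmetric. If $r<p\wedge q$, use
\[
\|g_p\otimes_rg_q\|^2=\langle g_p\otimes_{p-r}g_p,\,g_q\otimes_{q-r}g_q\rangle
\]
and the inequalities $\|g_p\otimes_lg_p\|^2\lesssim\kappa_4(F_p)\lesssim\Var\Gamma(F_p,F_p)$, valid for $0<l<p$ \cite[Lemma 5.2.4]{NP}. Finally, $\|g_p\|_{r,p-r}^2\leq\|g_p\otimes_rg_p\|$.
\end{proof}

A \emph{network} is a finite multigraph without loops, possibly with free legs, in which each vertex carries a tensor with one index for each of its legs. Its \emph{value} is the tensor, indexed by the free legs, obtained by contracting along all edges. A group of vertices can be merged into one vertex by contracting all edges inside the group.

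\begin{lemma}\label{order}
Declare each free leg of a network to be an input or an output, and order the vertices. At a vertex $v$, call incoming its inputs and its edges to earlier vertices, and call its other legs outgoing. Let $\beta_v$ be the norm of its tensor as an operator from incoming to outgoing legs. Then the value of the network, as an operator from inputs to outputs, has norm at most $\prod_v\beta_v$.
\end{lemma}

\begin{proof}
The value is the composition of the vertex operators, each tensored with an identity.
\end{proof}

If $v$ has legs of both kinds, then $\beta_v$ is a flattening norm. Otherwise it is the Euclidean norm. In particular, the Euclidean norm of the value is at most the product of the Euclidean norms at the vertices.

\subsection{Stein's equation}

Let $N$ be a standard Gaussian variable. A function $\varphi$ has \emph{rank at least $r$} if $\E[\varphi(N)H_k(N)]=0$ for $0\leq k<r$.

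\begin{lemma}\label{stein}
Let $\varphi$ be continuous, of rank at least $r\geq1$, with $|\varphi(x)|\leq(1+|x|)^l$. There is $f\in\mathcal C^1$ such that $f$ has rank at least $r-1$, $f'$ has rank at least $r-2$, $|f(x)|+|f'(x)|\leq C_l(1+|x|)^{l+1}$, and
\begin{equation}\label{ipp}
\E[\varphi(F)A]=\E[f(F)\,TA]+\E[f'(F)\,WA]
\end{equation}
for every $A$ in a finite sum of chaoses.
\end{lemma}

\begin{proof}
Take
\[
f(x)=e^{x^2/2}\int_x^\infty\varphi(y)e^{-y^2/2}{\rm d}y=-e^{x^2/2}\int_{-\infty}^x\varphi(y)e^{-y^2/2}{\rm d}y,
\]
so that $xf-f'=\varphi$. The two formulas give the growth bound for $x\geq0$ and $x\leq0$ respectively. The rank assertions follow from the identities $\E[(\varphi H_{k+1})(N)]=(k+1)\E[(fH_k)(N)]$ and $\E[(f'H_k)(N)]=\E[(fH_{k+1})(N)]$. Integration by parts gives
\[
\E[Ff(F)A]=\E[\Gamma(G,f(F)A)]=\E[f(F)TA]+\E[f'(F)(1+W)A],
\]
which is \eqref{ipp}.
\end{proof}

\section{Overview of proof}\label{s3}

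The Edgeworth remainder is controlled by the numbers
\[
\omega_n=\|T^{n-2}W\|_2,\qquad n\geq2.
\]

\begin{proposition}\label{reduction}
For $M\geq2$,
\[
\dTV(\law_F,\gam_{F,M})\lesssim\max\bigl\{\omega_{n_1}\cdots\omega_{n_r}:\ r\geq1,\ n_i\geq2,\ n_1+\dots+n_r\in\{M+1,M+2\}\bigr\}.
\]
\end{proposition}

\begin{proof}
Let $h$ be continuous with $|h|\leq1$, and put $\varphi=h-\sum_{k\leq M}\E[(hH_k)(N)]H_k/k!$. This function has rank at least $M+1$, and $|\varphi(x)|\lesssim(1+|x|)^M$. Since $\E[H_1(F)]=\E[H_2(F)]=0$, we have $\int h\,{\rm d}(\law_F-\gam_{F,M})=\E[\varphi(F)]$.

Give cost $1$ to the operator $T$ and cost $2$ to multiplication by $W$. Starting from $A=1$, apply \eqref{ipp} repeatedly to every term whose accumulated cost is at most $M$. The rank condition permits this. We end with a bounded number of terms $\E[\psi(F)A]$, where $\|\psi(F)\|_2\lesssim1$ and $A$ is a word of cost $M+1$ or $M+2$ applied to $1$. As $T$ is a derivation, $A$ is a sum of products $\prod_iT^{n_i-2}W$ with $\sum n_i$ equal to the cost. H\"older's inequality and hypercontractivity conclude the proof.
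\end{proof}

Most of the paper is devoted to the following estimates.

\begin{proposition}\label{estimates}
Let $n\geq2$ and $j\geq0$ be integers.
\begin{enumerate}
\item[(a)] One has $\omega_n\lesssim\Delta$. If $n>(d+1)j$, then $\omega_n\lesssim\eps^{j+1}$.
\item[(b)] Let $d\geq3$. If $n>(d+1)j$, and if $j\neq1$ or $n\geq2d$, then $\omega_n\lesssim\Delta\eps^j$. If $n\geq\frac32(d+1)$, then $\omega_n\lesssim\Delta\eps+\eps^3$.
\item[(c)] If $F\in\WW_d$ and $n\geq4$, then $\omega_n\lesssim\eps^{n/2}$.
\item[(d)] If $d\geq3$, then $\omega_n\lesssim\Delta^{3(n-2)/(4d-3)}$.
\end{enumerate}
\end{proposition}

Assuming Propositions \ref{estimates} and \ref{comparison}, we now prove the theorems. In each case we bound a product $\Pi=\omega_{n_1}\cdots\omega_{n_r}$ with $\sum n_i>M$. Put $j_i=\lceil n_i/(d+1)\rceil-1$. If $M\geq(d+1)m$, then $\sum(j_i+1)\geq m+1$.

\begin{proof}[Proof of Theorem \ref{thm3}]
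If $M\geq(d+1)m$, then (a) gives $\Pi\lesssim\eps^{m+1}$. If $F\in\WW_d$, then (a) and (c) give $\omega_n\lesssim\eps^{\lceil n/3\rceil}$ for all $n\geq2$, so $M\geq3m$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $d=2$, then $\eps\lesssim\Delta$ by Proposition \ref{comparison}, and Theorem \ref{thm3} applies. Let $d\geq3$. If the first bound in (b) applies to some pair $(n_i,j_i)$, then using (a) for the other factors gives $\Pi\lesssim\Delta\eps^m$.

Otherwise $j_i=1$ and $n_i<2d$ for all $i$. Hence $r\geq2$ and $2r\geq m+1$. If $2r\geq m+2$, then (a) gives $\Pi\lesssim\Delta\eps^{2r-2}\lesssim\Delta\eps^m$. If $2r=m+1$, some $n_i$ exceeds $(2-1/r)(d+1)\geq\frac32(d+1)$. The corresponding factor is $\lesssim\Delta\eps+\eps^3$, and the product of the others is $\lesssim\min\{\eps^{2r-2},\Delta\eps^{2r-4}\}$. So $\Pi\lesssim\Delta\eps^{2r-1}=\Delta\eps^m$.
\end{proof}

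\begin{proof}[Proof of Theorem \ref{thm2}]
If $d=2$, then $M\geq3m$ and $\eps\lesssim\Delta$, so Theorem \ref{thm3} applies. Let $d\geq3$. If $r\geq m+1$, use $\omega_{n_i}\lesssim\Delta$. If $r\leq m$, then
\[
\sum(n_i-2)\geq M+1-2m\geq\tfrac{4d-3}3(m+1),
\]
and (d) gives $\Pi\lesssim\Delta^{m+1}$. For $M=2dm$, the hypothesis of the theorem reads $(2d-3)(m-2)\geq0$.
\end{proof}

The quantities $\omega_n$, $\Delta$ and $\eps$ are $L^2$-continuous functions of $F$. In Sections \ref{s4}--\ref{s6} we may therefore assume that $\HH$ is finite-dimensional and that $F$ is a polynomial in a standard Gaussian vector $X\in\HH$. The bound $\omega_n\lesssim\Delta$ follows from hypercontractivity. Proposition \ref{estimates} is then trivial unless $0<\Delta<1$. Proposition \ref{comparison} is trivial for $\Delta\geq1$, and the case $\Delta=0$ is treated in its proof. We thus assume $0<\Delta<1$ and set
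\[
R=\Delta^{-1/(2d-2)}>1.
\]

\section{Estimates on the kernels}\label{s4}

In this section we prove that a block of at least two legs gains a factor $R^{-2}$, while a single leg gains $R^{-1}$.

\begin{proposition}\label{apriori}
If $p=p_1+\dots+p_s\leq d$, then
\[
\|g_p\|_{p_1,\dots,p_s}\lesssim\prod_{i=2}^sR^{-\min(p_i,2)}.
\]
\end{proposition}

We start from an observation in \cite[proof of Lemma 6.3]{M}. Bochner's formula reads $(1-\frac12L)\|\nabla G\|^2=1+W-\|\nabla^2G\|^2$. The resolvent $(1-\frac12L)^{-1}$ preserves positivity, so
\begin{equation}\label{bochner}
\|\nabla G(x)\|^2\leq1+Z(x)\quad\text{for all }x\in\HH,\qquad Z=(1-\tfrac12L)^{-1}W.
\end{equation}
Here $Z$ has degree at most $2d-2$ and $\|Z\|_2\leq\Delta$. We shall evaluate \eqref{bochner} at randomly shifted points.

\subsection{Random shifts}

Let $Y$ be an $\HH$-valued polynomial of degree at most $d$ in $X$ and in an independent standard Gaussian vector of any dimension. Put $\Sigma_Y=\E[Y\otimes Y]$. We call $Y$ \emph{admissible} if $\operatorname{tr}\Sigma_Y\lesssim R^4$ and $\|\Sigma_Y\|\lesssim R^2$.

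\begin{lemma}\label{shift}
If $Y_1,\dots,Y_j$ are admissible, then $\E\|\nabla^{j+1}G(X)[Y_1,\dots,Y_j,\cdot\,]\|^2\lesssim1$.
\end{lemma}

\begin{proof}
Let $Y$ be admissible and let $z$ be a symmetric tensor of order $q\leq2d-2$. By Taylor's formula and integration by parts,
\[
\E[I_q(z)(X+Y)]=\sum_{k=0}^q\binom qk\bigl\langle z,\E[\nabla_X^{q-k}(Y^{\otimes k})]\bigr\rangle.
\]
By Leibniz's rule, and up to permutations of legs, the last expectation is a sum of terms $\E[Y^{\otimes(k-l)}\otimes B]$. Here $B$ is a tensor product of $l\leq q-k$ derivatives of $Y$, so $\|B\|_2\lesssim R^{2l}$. Let $(\hat Y,\hat B)$ be an independent copy of $(Y,B)$. Since $\E\langle Y,\hat Y\rangle^2=\|\Sigma_Y\|^2\lesssim R^4$, hypercontractivity gives
\[
\bigl\|\E[Y^{\otimes(k-l)}\otimes B]\bigr\|^2=\E\bigl[\langle Y,\hat Y\rangle^{k-l}\langle B,\hat B\rangle\bigr]\lesssim R^{2(k-l)+4l}\leq R^{2q}.
\]
Hence $|\E[Z(X+Y)]|\lesssim\Delta R^{2d-2}\leq1$, and \eqref{bochner} yields $\E\|\nabla G(X+Y)\|^2\lesssim1$.

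We apply this to $Y=\sum t_iY_i$ with $t\in[-1,1]^j$, which is admissible because $\Sigma_Y\preceq j\sum\Sigma_{Y_i}$. The $L^2$-valued polynomial $t\mapsto\nabla G(X+\sum t_iY_i)$ has bounded degree and is bounded on the cube. By interpolation, its coefficient of $t_1\cdots t_j$ is bounded too.
\end{proof}

The next lemma realizes any tensor of order at least two through admissible shifts. If $h$ has order $p$, then $I_{p-k}(h)$ denotes the $\HH^{\otimes k}$-valued integral over its last $p-k$ legs.

\begin{lemma}\label{realize}
Let $h$ be symmetric of order $p\in[2,d]$, with $\|h\|\leq1$. Let $U,V$ be independent standard Gaussian vectors in $\HH$. There are tensors $h',h''$ such that $h$ is the symmetrization of $2h'+h''$, and polynomials $Y,Y',Y''$ in $(U,V)$ satisfying the admissibility bounds, such that
\[
\E[Y'\otimes Y\mid U]=R^2I_{p-2}(h')(U),\qquad Y''=R^2I_{p-1}(h'')(U).
\]
\end{lemma}

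\begin{proof}
The matrix $C=h\otimes_{p-1}h$ is nonnegative, with trace at most $1$. Let $k_0$ be the least integer with $2^{k_0}\geq R^2$. For $0\leq k<k_0$, let $P_k$ be the spectral projection of $C$ on $(4^{-k-1},4^{-k}]$, and let $P_{k_0}$ be the projection on $[0,4^{-k_0}]$. Put $Q_k=\frac12P_k+\sum_{l>k}P_l$ and
\[
h'=\sum_{k<k_0}(Q_k\otimes P_k\otimes\Id)h,\qquad h''=(P_{k_0}\otimes P_{k_0}\otimes\Id)h.
\]
Since $\sum_{k<k_0}(Q_k\otimes P_k+P_k\otimes Q_k)+P_{k_0}\otimes P_{k_0}=\Id$, the symmetrization of $2h'+h''$ is $h$.

The symmetric random matrix $A=I_{p-2}(h)(U)$ satisfies $\E[A^2]=(p-2)!\,C$. Define $Y''$ as in the statement, and
\[
Y=R\sum_{k<k_0}2^{-k/2}P_kV,\qquad Y'=R\sum_{k<k_0}2^{k/2}Q_kAP_kV.
\]
The vectors $P_kV$ are independent. This gives the formula for $\E[Y'\otimes Y\mid U]$, and we have
\[
\Sigma_Y=R^2\sum_{k<k_0}2^{-k}P_k,\qquad
\Sigma_{Y'}\preceq(p-2)!\,R^2\sum_{k<k_0}2^kQ_kCQ_k,\qquad
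\Sigma_{Y''}\preceq(p-1)!\,R^4P_{k_0}C.
\]
On an eigenvector of $C$ with eigenvalue $c$, each right-hand side acts as a scalar $\lesssim\min(R^2\sqrt c,R^4c)$. For the middle one, this is because only the indices with $2^k\leq\min(c^{-1/2},R^2)$ contribute. Since $\operatorname{tr}C\leq1$, the admissibility bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Let $h_i$ be symmetric tensors of order $p_i$ and norm at most $1$. Take independent pairs $(U_i,V_i)$, $1\leq i\leq s$, and realize $X$ as $s^{-1/2}\sum U_i$. For $i\geq2$ with $p_i=1$, associate with $h_i$ the constant admissible shift $Rh_i$. For $i\geq2$ with $p_i\geq2$, apply Lemma \ref{realize} with $(U_i,V_i)$. Associate the two shifts $Y_i',Y_i$ with $h_i'$, and the shift $Y_i''$ with $h_i''$.

As $g_p$ is symmetric, $\langle g_p,h_1\otimes\dots\otimes h_s\rangle$ is a bounded linear combination of terms in which each $h_i$ with $i\geq2$ and $p_i\geq2$ is replaced by $h_i'$ or $h_i''$. Fix one term, and let $\mathbf Y$ be the list of its $j$ associated shifts. Consider
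\[
\E\bigl[\nabla^{j+1}G(X)[\mathbf Y,\ I_{p_1-1}(h_1)(U_1)]\bigr].
\]
Integrate first in the $V_i$, and then by parts in each $U_i$. The result is the chosen term multiplied by $s^{-(p-j-1)/2}\prod_{i\geq2}R^{\min(p_i,2)}$. On the other hand, the expectation is $O(1)$ by Lemma \ref{shift} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Comparison of $\Lambda$ and $\Delta$}

\begin{proof}[Proof of Proposition \ref{comparison}]
Consider a proper contraction with $p\leq q$, so that $r<q$. If $q\geq3$, then $\max(r,q-r)\geq2$, and Proposition \ref{apriori} gives
\[
\|g_p\otimes_rg_q\|\leq\|g_p\|\,\|g_q\|_{r,q-r}\lesssim R^{-2}.
\]
Only $g_1\otimes_1g_2$ and $g_2\otimes_1g_2$ remain. They are symmetric, and by \eqref{product} they occur with positive coefficients in $w_1$ and $w_2$ respectively. All other terms of $w_1$ and $w_2$ have just been bounded, and $\|w_1\|+\|w_2\|\lesssim\Delta\leq R^{-2}$. Lemma \ref{contr} now gives $\eps\lesssim R^{-2}=\Delta^{1/(d-1)}$. If $\Delta=0$, the arguments of this section hold for every $R>1$, and so $\eps=0$.
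\end{proof}

\section{The expansion of optimal order}\label{s5}

In this section we prove Proposition \ref{estimates}(a)--(c). Let $n\geq3$. We have $T^{n-2}W=T^{n-1}F$. By \eqref{product}, each kernel of this variable is a bounded linear combination of values of connected networks with $n$ vertices, in which a vertex with $p$ legs carries $g_p$. We call these \emph{$G$-networks}. It suffices to bound the Euclidean norms of their values.

\subsection{Matchings and removal of the first chaos}

A forest with $e$ edges and degrees at most $d$ has a proper edge coloring with $d$ colors. It therefore contains a matching with at least $e/d$ edges. In a connected network with at least three vertices, two adjacent vertices carrying $g_p$ and $g_q$ merge into a proper contraction, of norm $\lesssim\eps$.

\begin{proof}[Proof of Proposition \ref{estimates}(a)]
Applying this to a spanning tree, and using Lemma \ref{order}, gives $\omega_n\lesssim\eps^{\lceil(n-1)/d\rceil}$. If $n>(d+1)j$ with $j\geq1$, the exponent is at least $j+1$. For $j=0$, use $\omega_n\lesssim\Delta\lesssim\eps$.
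\end{proof}

A $G$-network is \emph{reduced} if no vertex carries $g_1$. Let $\omega_n^\circ$ be the largest norm of the value of a reduced $G$-network with $n$ vertices.

\begin{lemma}\label{leaves}
If $j\geq1$ and $n>(d+1)j$, then $\omega_n\lesssim\Delta\eps^j+\omega_n^\circ$.
\end{lemma}

\begin{proof}
For $2\leq p\leq d$, the kernel of order $p-1$ of \eqref{equation} reads
\[
(p+1)\,g_p\otimes_1g_1=w_{p-1}-\sum_{\substack{q,q'\geq2,\ r\geq1\\ q+q'-2r=p-1}}c_{q,q',r}\;g_q\widetilde\otimes_rg_{q'},
\]
with numerical constants $c_{q,q',r}$. Apply this identity to a vertex carrying $g_1$ and to its neighbor. The sum on the right produces $G$-networks with $n$ vertices and one copy of $g_1$ fewer. We repeat the operation on them until they are reduced.

At each step, the term $w_{p-1}$ produces a connected network with one vertex of norm $\lesssim\Delta$ and $n-2$ other vertices. Deleting that vertex leaves at most $d-1$ components. A spanning forest of these has at least $n-d-1>d(j-1)$ edges, and so contains a matching with $j$ edges. The value of this network is therefore $\lesssim\Delta\eps^j$.
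\end{proof}

\subsection{Reduced networks}

Consider a reduced $G$-network with $n\geq4$ vertices. A vertex is \emph{pendant} if all its legs join it to one other vertex, called its \emph{host}. By connectedness, a host is not pendant. A \emph{star} consists of a host and all its pendant vertices. Vertices that lie in no star are \emph{bare}.

\begin{lemma}\label{stars}
Suppose that the network is not a single star. Let $b$ be the number of bare vertices, and let $s_1,s_2,\dots$ be the numbers of pendant vertices in the stars. Then $s_i\leq(d-1)/2$, and the value has norm
\[
\lesssim\eps^{b/2}\prod_i\min(\eps,R^{-2s_i}).
\]
\end{lemma}

\begin{proof}
Each pendant vertex uses at least two legs of its host, and each host has a leg leaving its star. Hence $2s_i\leq d-1$. The tensor of the merged star has norm $\lesssim\eps$ by Lemma \ref{contr}, and $\lesssim R^{-2s_i}$ by Proposition \ref{apriori}.

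Choose a matching of maximum size among the bare vertices. Every neighbor of an unmatched bare vertex is then a host or a matched vertex. Call an unmatched bare vertex \emph{trapped} if all its legs join it to a single matched pair. It is adjacent to both vertices of that pair, since it is not pendant. A pair traps at most one vertex, as otherwise the matching could be enlarged.

A pair that traps no vertex has norm $\lesssim\eps$. A pair and its trapped vertex form a triangle. Since $n\geq4$, some vertex $v$ of the triangle has a leg leaving it. The other two vertices form a proper contraction, on which $v$ acts through a flattening. So the triangle has norm $\lesssim\eps^{3/2}$.

Merge each star, each triangle and each remaining pair into a single vertex, and order these merged vertices arbitrarily. Place every other vertex immediately after the first merged vertex adjacent to it, and declare all free legs to be outputs. Each of these other vertices has an incoming leg. It also has an outgoing leg, since it is neither pendant nor trapped. It therefore contributes a factor $\lesssim\eps^{1/2}$ in Lemma \ref{order}, and the bound follows.
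\end{proof}

\begin{proof}[Proof of Proposition \ref{estimates}(c)]
Only networks in which every vertex has $d$ legs contribute. They are reduced and, being connected, have no pendant vertex. Apply Lemma \ref{stars} with $b=n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimates}(b)]
The case $j=0$ is in (a). In all other cases $n\geq d+2$, so no reduced network is a single star. By Proposition \ref{comparison}, $\Delta\lesssim\eps\lesssim\Delta^{1/(d-1)}$. After changing $\eps$ by a bounded factor, we may assume $\Delta=\eps^S$ with $1\leq S\leq d-1$. Put
\[
S'=\max(S,2),\qquad \alpha=\frac{S'}{d-1+S'}=\max\Bigl(\frac2{d+1},\frac S{d-1+S}\Bigr)\leq\frac12.
\]
In Lemma \ref{stars}, a star with $s$ pendant vertices contributes $\eps$ to the power $\max(1,\frac{sS}{d-1})$. This power is at least $\frac{2(s+1)}{d+1}$, because $2s\leq d-1$. It is also at least $\frac{(s+1)S}{d-1+S}$, which is a weighted average of $1$ and $\frac{sS}{d-1}$. Thus it is at least $\alpha(s+1)$, and we obtain $\omega_n^\circ\lesssim\eps^{\alpha n}$.

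Since $2\leq S'\leq d-1$,
\begin{align*}
2(d+1)\alpha-(S'+2)&=\frac{(S'-2)(d-1-S')}{d-1+S'}\geq0,\\
2d\alpha-(S'+1)&=\frac{(S'-1)(d-1-S')}{d-1+S'}\geq0.
\end{align*}
Also $(d+1)\alpha\geq2$. It follows that $\alpha n\geq S+j$ when $j\geq2$ and $n>(d+1)j$, and also when $j=1$ and $n\geq2d$. In these cases $\omega_n^\circ\lesssim\Delta\eps^j$. If $n\geq\frac32(d+1)$, then $\alpha n\geq3$. Lemma \ref{leaves} gives both assertions.
\end{proof}

\section{Bounding the remainder by $\Delta$ alone}\label{s6}

In this section we prove Proposition \ref{estimates}(d). Let $d\geq3$ and put
\[
\rho=\Delta^{-3/(4d-3)}=R^{(6d-6)/(4d-3)},\qquad \sigma=\rho^2/R^2=R^{(4d-6)/(4d-3)}.
\]
We must show that $\omega_n\lesssim\rho^{2-n}$. Comparing exponents gives
\begin{equation}\label{param}
1\leq\sigma\leq R\leq\rho\leq\sigma^2,\qquad \rho^2\leq R^3,\qquad \rho\,\sigma^{b-2}\leq\Delta^{-b/(2d)}\quad(2\leq b\leq d).
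\end{equation}
The last inequality is linear in $b$ after taking logarithms, so it only needs checking at $b=2$ and $b=d$. We now construct a seminorm in which each application of $T$ gains a factor $1/\rho$.

\subsection{A norm stable under contractions}

For a vector $h$, let $\nu(h)=\|h\|/\sigma$. For a tensor $h$ of order at least two, let $\nu(h)$ be the maximum of $\|h\|/\rho$ and of all its flattening norms. A \emph{test} is a tensor with $\nu(h)\leq1$.

A \emph{measurement} of a tensor $f$ is obtained in two steps. First insert tests, possibly none, into disjoint sets of legs of $f$, leaving at least one leg. Then evaluate on the result one of the quantities in the definition of $\nu$. The measurement is \emph{elementary} if all its tests are vectors and the quantity evaluated is $\nu$ of a vector or the operator norm of a tensor of order two.

Let $|f|_*$ be the supremum of all measurements. Let $|f|_\sharp$ be the supremum of the non-elementary ones, or $0$ if there are none. A test of order $q$ has norm at most $\sigma^q$. Hence, for $f$ of order $p\geq1$,
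\begin{equation}\label{crude}
|f|_*=\max\bigl(|f|_\sharp,\ \sigma^{p-2}\|f\|_{1,\dots,1}\bigr),\qquad \|f\|/\rho\leq|f|_*\leq\sigma^{p-2}\|f\|.
\end{equation}
Symmetrization increases neither $|\cdot|_*$ nor $|\cdot|_\sharp$.

\begin{lemma}\label{algebra}
A proper contraction satisfies $|f\otimes_rf'|_*\leq|f|_*|f'|_*$ and
\[
|f\otimes_rf'|_\sharp\leq|f|_\sharp|f'|_*+|f|_*|f'|_\sharp.
\]
If $r\geq2$, the last bound also holds for $|f\otimes_rf'|_*$.
\end{lemma}

\begin{proof}
Fix a measurement of $f\otimes_rf'$. Call a test a \emph{bridge} if it meets legs of both $f$ and $f'$. Let $\phi$ and $\phi'$ be obtained from $f$ and $f'$ by inserting the tests that are not bridges. We bound our measurement by the product of a measurement of $f$ and one of $f'$. We also check that these are both elementary only if $r=1$ and the original measurement is elementary. This proves the lemma.

\emph{Case 1: all remaining legs belong to one factor, say $\phi$.} Merge $\phi'$ and the bridges into a tensor $h$. We claim that $\nu(h)\leq\nu(\phi')$. This is clear if there is no bridge. Otherwise both tensors have order at least two, and $\|h\|\leq\|\phi'\|$ because the bridges act with operator norm at most $1$.

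Now consider a flattening of $h$. By transposition, we may suppose that one of the $r$ contracted legs is an input. Place first the bridges whose legs in $h$ are all inputs, then $\phi'$, then the other bridges. Every vertex has incoming and outgoing legs, so Lemma \ref{order} proves the claim.

Thus $h$ is $\nu(\phi')$ times a test, and our measurement is at most $\nu(\phi')$ times a measurement of $f$. The number $\nu(\phi')$ is itself a measurement of $f'$. If both are elementary, then $h$ is a vector, so $r=1$ and there is no bridge. The original measurement is then elementary.

\emph{Case 2: both $\phi$ and $\phi'$ have remaining legs.} For the Euclidean norm, use the order $\phi'$, bridges, $\phi$. The measurement is at most $\|\phi'\|/\rho$, which is non-elementary, times a flattening norm of $\phi$.

For a flattening, we may suppose by transposition that $\phi$ has an input and $\phi'$ has an output. The order $\phi$, bridges, $\phi'$ bounds it by a product of flattening norms of $\phi$ and $\phi'$. If both are elementary, then $\phi$ and $\phi'$ have order two. So $r=1$, there is no bridge, and the original measurement is elementary.
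\end{proof}

For a polynomial $A$, put $|A|_*=\max_{p\geq1}|A_{[p]}|_*$, and define $|A|_\sharp$ in the same way. By \eqref{product},
\begin{equation}\label{gammanorm}
|\Gamma(A,B)|_*\lesssim|A|_*|B|_*,\qquad|\Gamma(A,B)|_\sharp\lesssim|A|_\sharp|B|_*+|A|_*|B|_\sharp.
\end{equation}

\subsection{Derivatives along the first chaos}

Set
\[
K=\max(1,\rho|\Gt|_*),\qquad\tau=\rho/K,\qquad B_i=\tau^{i+1}\partial_a^i\Gt.
\]
Applying $\tau^{i+2}\partial_a^i$ to \eqref{equation} gives, up to an additive constant,
\begin{equation}\label{recursion}
(i+2-L)B_{i+1}+\sum_{l=0}^i\binom il\Gamma\bigl((l-L)B_l,B_{i-l}\bigr)=\tau^{i+2}\partial_a^iW.
\end{equation}

\begin{lemma}\label{Bi}
For all $i\geq0$, one has $|B_i|_*\lesssim1$ and $|B_i|_\sharp\lesssim1/K$.
\end{lemma}

\begin{proof}
For $i=0$, we must prove $|g_p|_\sharp\lesssim1/\rho$. In Proposition \ref{apriori}, inserting a vector test gives a factor $\sigma/R\leq1$, and inserting any other test gives a factor $\rho/R^2\leq1$. So a Euclidean norm divided by $\rho$ is $\lesssim1/\rho$. A flattening with at least three remaining legs is $\lesssim R^{-2}\leq1/\rho$. Every other non-elementary measurement uses a test of order at least two. It is $\lesssim\rho/(R^2\sigma)=1/\rho$ if one leg remains, and $\lesssim\rho/R^3\leq1/\rho$ if two legs remain.

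For the induction step, note that $B_{i+1}$ has degree at most $d-1-i$. We thus only need the kernels of \eqref{recursion} of order $1\leq q\leq d-1-i$. By \eqref{crude} and \eqref{param}, such a kernel of the right-hand side has $|\cdot|_*$-norm
\[
\lesssim\tau^{i+2}\sigma^{q-2}\Delta\leq K^{-2}\rho^{i+q+1}\Delta\leq K^{-2}\rho^d\Delta\leq K^{-2}.
\]
The sum in \eqref{recursion} is controlled by \eqref{gammanorm} and the induction hypothesis.
\end{proof}

It remains to bound $K$. If $K$ were large, \eqref{recursion} would reduce to the Taylor recursion of the Hamilton--Jacobi equation $\partial_t\phi+\frac12\|\nabla\phi\|^2=0$. That recursion creates terms of a degree too high for $G$.

\begin{lemma}\label{K}
One has $K\lesssim1$.
\end{lemma}

\begin{proof}
Suppose that $K\to\infty$ along a sequence of variables $F$. Along this sequence, $|B_0|_*=1$ eventually, and $|B_i|_\sharp=o(1)$ for every $i$. Define polynomials on $\HH$ by
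\[
\phi_i(x)=\sum_{p\geq1}\frac{\sigma^{p-2}}{p!}\bigl\langle(B_i)_{[p]},x^{\otimes p}\bigr\rangle.
\]
We measure a homogeneous polynomial by its supremum norm on the unit ball. By polarization, this is equivalent to the norm $\|\cdot\|_{1,\dots,1}$ of its symmetric tensor. In particular, the map $(P,P')\mapsto\langle\nabla P,\nabla P'\rangle$ is bounded uniformly in the dimension.

By \eqref{crude} and Lemma \ref{Bi}, all homogeneous parts of the $\phi_i$ are $O(1)$, and $\phi_0$ does not tend to $0$. Moreover, $\phi_0$ has no linear part. After passing to a subsequence, there is $b\in[2,d]$ such that the parts of $\phi_0$ of degree less than $b$ are $o(1)$, while its part $P_0$ of degree $b$ has norm bounded below. Put
\[
s=\lceil d/(b-1)\rceil\geq2,\qquad q_i=(i+1)(b-2)+2.
\]
Since $(s-1)(b-1)\leq d-1$, we have $sb\leq2(s-1)(b-1)+2\leq2d$.

\emph{Step 1: the limiting recursion.} Consider \eqref{recursion} for $i\leq s-2$, in orders $1\leq q\leq q_{s-1}$. By \eqref{param}, the right-hand side has $|\cdot|_*$-norm
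\[
\lesssim K^{-2}\Delta(\rho\sigma^{b-2})^s\leq K^{-2}\Delta^{1-sb/(2d)}=o(1).
\]
By Lemma \ref{algebra}, the contractions with $r\geq2$ on the left are also $o(1)$. The contractions with $r=1$ correspond to scalar products of gradients of the $\phi_l$. The part of degree $p$ of $\phi_l$ and the part of degree $p'$ of $\phi_{i-l}$, where $p+p'-2=q$, appear with weight $l+p$. Symmetrizing in the two factors turns this weight into $(i+2+q)/2$. After division by $i+2+q$, we get
\begin{equation}\label{HJ}
\phi_{i+1}=-\frac12\sum_{l=0}^i\binom il\langle\nabla\phi_l,\nabla\phi_{i-l}\rangle+o(1)\qquad\text{in degrees }1,\dots,q_{s-1}.
\end{equation}
Define homogeneous polynomials $P_i$ of degree $q_i$ by
\[
P_{i+1}=-\frac12\sum_{l=0}^i\binom il\langle\nabla P_l,\nabla P_{i-l}\rangle.
\]
By \eqref{HJ} and induction on $i\leq s-1$, the parts of $\phi_i$ of degree less than $q_i$ are $o(1)$, and its part of degree $q_i$ is $P_i+o(1)$. But $\phi_{s-1}$ has degree at most $d-s+1<q_{s-1}$. Therefore $P_{s-1}=o(1)$.

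\emph{Step 2: a lower bound on $P_{s-1}$.} Let $e$ maximize $|P_0|$ on the unit sphere, so that $\nabla P_0(e)$ is a multiple of $e$. Euler's identity gives $\nabla^2P_l(e)e=(q_l-1)\nabla P_l(e)$. Differentiating the recursion, we find by induction that every $\nabla P_i(e)$ is a multiple of $e$, and hence equals $q_iP_i(e)e$. Thus
\[
P_{i+1}(e)=-\frac12\sum_{l=0}^i\binom il q_lq_{i-l}P_l(e)P_{i-l}(e).
\]
It follows that $P_i(e)=(-1)^ic_iP_0(e)^{i+1}$, where $c_i>0$ depends only on $i$ and $b$. So $|P_{s-1}(e)|$ is bounded below, which contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimates}(d)]
Lemmas \ref{Bi} and \ref{K} give $|\partial_a^i\Gt|_*\lesssim\rho^{-i-1}$ for all $i$. Then \eqref{recursion} and \eqref{gammanorm} give $|\partial_a^iW|_*\lesssim\rho^{-i-2}$. Since
\[
\partial_a^iTA=\partial_a^{i+1}A+\sum_{l=0}^i\binom il\Gamma(\partial_a^l\Gt,\partial_a^{i-l}A),
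\]
induction on $k$ yields $|\partial_a^iT^kW|_*\lesssim\rho^{-i-k-2}$. The operator $T$ annihilates constants, so $\|TA\|_2\lesssim\|A-\E[A]\|_2\lesssim\rho|A|_*$ by \eqref{crude}. Taking $A=T^{n-3}W$ gives $\omega_n\lesssim\rho^{2-n}$ for $n\geq3$. The case $n=2$ is trivial.
\end{proof}

This completes the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

\section{Optimality and limitations of the remainder bounds}\label{s7}

\subsection{A lower bound on the remainder}

Fix $m$, $M$ and $k>\max(M,2)$. Choose $M_0\geq k$ large enough for Theorem \ref{thm2} to apply. All norms on polynomials of degree at most $M_0$ are equivalent, so
\begin{equation}\label{lower}
|\E[H_k(F)]|\lesssim\dTV(\gam_{F,M},\gam_{F,M_0})\lesssim\dTV(\law_F,\gam_{F,M})+\Delta^{m+1}.
\end{equation}
Writing $\kappa_n$ for the cumulants of $F$, we have
\begin{equation}\label{partitions}
\E[H_k(F)]=\sum_\pi\prod_{B\in\pi}\kappa_{|B|},
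\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$ into blocks of size at least $3$.

We also use the diagram formula \cite{PT}: a joint cumulant of multiple integrals is the sum of the values of the connected networks obtained by pairing all the legs of their kernels, without loops.

\subsection{Examples and counterexamples}

The next three examples prove Proposition \ref{optimal}. In them, $X,Y,X_1,X_2,\dots$ are independent real standard Gaussian variables, and $t\downarrow0$.

\begin{example}[The order $(d+1)m$]
Let $F$ be the normalization of $X+tH_d(X)$. Then $\Delta\lesssim\eps\lesssim t$. A connected network with $l\geq1$ vertices $H_d(X)$ has $n\leq l(d-1)+2\leq l(d+1)$ vertices, and $n=l(d+1)$ forces $l=1$. Moreover $\kappa_{d+1}\sim(d+1)!\,t$. For $k=(d+1)m$, the partitions into blocks of size $d+1$ therefore dominate \eqref{partitions}, and $\E[H_k(F)]\asymp t^m$. By \eqref{lower}, $\dTV(\law_F,\gam_{F,M})\gtrsim t^m$ whenever $M<k$. This proves (i), and also (iii) for $d=2$.
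\end{example}

\begin{example}[A single chaos]
Let $d$ be even, $F=(d!J)^{-1/2}\sum_{i\leq J}H_d(X_i)$ and $t=J^{-1/2}$. Then $\eps\asymp t$, $\kappa_3\asymp t$ and $\kappa_n=O(t^{n-2})$. Hence $\E[H_{3m}(F)]\asymp t^m$, and \eqref{lower} proves (ii).
\end{example}

\begin{example}[Cancellation of order $d$]
Let $d\geq3$ and $G_1=\frac12H_2(Y)$. For $2\leq s\leq d-1$, let $G_s$ be the unique combination of the $H_i(X)H_j(Y)$ with $i\geq1$ such that
\[
(2-L)\partial_XG_s=\sum_{l=1}^{s-1}\Gamma(LG_l,G_{s-l}).
\]
Set $G^\circ=X+\sum_{s=1}^{d-1}t^sG_s+t^dH_d(X)$, and let $F$ be the normalization of $F^\circ=-LG^\circ$. By construction, $\Gamma(F^\circ,G^\circ)=1+O(t^d)$. So the normalizing factor tends to $1$, and $\Delta=O(t^d)$. Since $\E[H_n(F)]=(n-1)\E[H_{n-2}(F)W]$, formula \eqref{partitions} gives $\kappa_n=O(t^d)$ for all $n\geq3$. We claim that
\begin{equation}\label{cumul}
\kappa_{d+1}\asymp t^d,\qquad\kappa_{2d-1}\asymp t^{2d-1},\qquad\kappa_n=O(t^n)\quad(n\geq3,\ n\neq d+1).
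\end{equation}

By induction, $G_s$ involves only indices with $j$ even and $s+1-i-j\in\{0,2,4,\dots\}$. Its homogeneous part $u_s$ of degree $s+1$ satisfies $\partial_xu_s=-\frac12\sum_l\langle\nabla u_l,\nabla u_{s-l}\rangle$. Hence $u_s=\frac12(-x)^{s-1}y^2$ modulo $y^4$.

Define the \emph{excess} of a term $t^sH_i(X)H_j(Y)$ of $F^\circ$ to be $s+1-i-j$. A connected network with $n$ vertices, $c$ independent cycles and total excess $e$ carries the power $t^{n-2+2c+e}$. Its $Y$-edges lie on cycles, because every $j$ is even. Among the terms with $j=0$, the term $X$ has excess $0$, the term $t^dH_d(X)$ has excess $1$, and the others have excess at least $2$ and $i\leq d-2$. For a tree with $n\geq3$, this leaves the following possibilities when $e\leq2$: either $e=1$ and $n=d+1$, or $e=2$ and $n\leq d-1$, or $e=2$ and $n=2d$. The first and third claims in \eqref{cumul} follow.

For $n=2d-1$, the coefficient of $t^n$ therefore comes only from networks with $c=1$ and $e=0$. Such a network is a cycle of $Y$-edges through terms $\frac{s+1}2(-1)^{s-1}t^sH_{s-1}(X)H_2(Y)$, with every $X$-leg joined to a vertex $X$. The exponential generating function of these networks is
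\[
\sum_{l\geq2}\frac{v(z)^l}{2l}=-\frac12\log(1-v(z))-\frac{v(z)}2,\qquad v(z)=-\sum_{s=1}^{d-1}(s+1)(-z)^s.
\]
One has
\[
1-v(z)=\frac{1-(d+1)(-z)^d+d(-z)^{d+1}}{(1+z)^2}.
\]
As $d+1<2d-1<2d$, the coefficient of $z^{2d-1}$ in the generating function is that of $\log(1+z)$, namely $1/(2d-1)$. This proves \eqref{cumul}.

Now take $k=(d+1)m+d-2$ in \eqref{partitions}. A partition with more than $m$ blocks contributes $O(t^{d(m+1)})$. So does a partition with at most $m-2$ blocks of size $d+1$, since $k-m+2=d(m+1)$. Every other partition has $m-1$ blocks of size $d+1$ and one of size $2d-1$. Hence $\E[H_k(F)]\asymp t^{d(m+1)-1}$, whereas $\Delta^{m+1}=O(t^{d(m+1)})$. By \eqref{lower}, the bound \eqref{main2} fails for every $M<k$. This proves (iii).
\end{example}

\begin{thebibliography}{99}
\bibitem{Bar} A. D. Barbour, Asymptotic expansions based on smooth functions in the central limit theorem, \emph{Probab. Theory Related Fields} 72 (1986), 289--303.
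\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati, Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants, \emph{ALEA} 9 (2012), 473--500.
\bibitem{M} P. Mansanarez, Edgeworth expansion on sums of Wiener chaos, arXiv:2611.19528 (2026).
\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan, Edgeworth expansion on Wiener chaos, arXiv:2510.14002 (2025).
\bibitem{MS} J. A. Mingo and R. Speicher, Sharp bounds for sums associated to graphs of matrices, \emph{J. Funct. Anal.} 262 (2012), 2272--2288.
\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}, Cambridge University Press, 2012.
\bibitem{NP15} I. Nourdin and G. Peccati, The optimal fourth moment theorem, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3123--3133.
\bibitem{NuP} D. Nualart and G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, \emph{Ann. Probab.} 33 (2005), 177--193.
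\bibitem{PT} G. Peccati and M. S. Taqqu, \emph{Wiener Chaos: Moments, Cumulants and Diagrams}, Springer, 2011.
\bibitem{Pri} N. Privault, Stein approximation for It\^o and Skorohod integrals by Edgeworth type expansions, \emph{Electron. Commun. Probab.} 20 (2015).
\bibitem{ST} M. Schulte and C. Th\"ale, Cumulants on Wiener chaos: moderate deviations and the fourth moment theorem, \emph{J. Funct. Anal.} 270 (2016), 2223--2248.
\end{thebibliography}

\end{document}
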